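# The Frobenius–separability equation and dominant dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caenepeel, Ion and Militaru proved that the Frobenius algebras and the separable algebras are the algebras $\mathcal A(R)$ attached to suitably normalized solutions of $R^{12}R^{23}=R^{23}R^{13}=R^{13}R^{12}$. We extend their theorem to nondegenerate solutions over any commutative ring. Over a field, one-sided nondegeneracy gives exactly the QF-3 algebras, and two-sided nondegeneracy gives exactly the algebras of dominant dimension at least two. No larger class closed under products can be obtained, even with no condition on $R$. We also prove that every solution over a field is a corner of one coming from an algebra of dominant dimension at least two, and that Frobenius algebras do not suffice for this.

## 1. Introduction

Let $k$ be a commutative ring. Algebras are associative and unital, $X^*=\operatorname{Hom}_k(X,k)$, and "finite projective" means finitely generated and projective over $k$. For an algebra $E$ and $R=R^1\otimes R^2\in E\otimes E$ (summation suppressed), write $aRb=aR^1\otimes R^2b$ and
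$$\mathcal A(R)=\{a\in E: aR=Ra\},\qquad L(R)=\{R^1\psi(R^2):\psi\in E^*\}.$$
We call $R$ a *solution* if
$$R^{12}R^{23}=R^{23}R^{13}=R^{13}R^{12}.\tag{FS}$$
A *solution on $M$* is a solution in $E=\operatorname{End}_k(M)$, with $M$ finite projective.

A *Casimir element* of an algebra $A$ is an $e\in A\otimes A$ with $ae=ea$ for all $a\in A$. It defines a bimodule map $\Delta_e:A\to A\otimes A$, $a\mapsto ae$. For an $A$-module $M$, its image $e_M$ in $\operatorname{End}_k(M)^{\otimes2}$ is a solution.

### Previous results

The equation goes back to Beidar, Fong and Stolin [BFS]. Its structure theorem is the following.

**Theorem** (Caenepeel–Ion–Militaru [CIM, Theorem 4.3]). *A finite projective algebra $A$ is Frobenius, respectively separable, if and only if $A\cong\mathcal A(R)$ for a solution $R$ on $A$ satisfying (F), respectively (S):*
$$\text{(F)}\quad \varepsilon(R^1)R^2=R^1\varepsilon(R^2)=1\text{ for some }\varepsilon\in E^*;\qquad\text{(S)}\quad R^1R^2=1.$$

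To my knowledge this is still the strongest structure theorem for linear solutions. Agore, Chirvasitu and Militaru [ACM] classified the set-theoretic solutions.

There has been progress on the related question of which finite-dimensional algebras over a field have good Casimir elements. Following Hernandez, Walton and Yadav [HWY], Chirvasitu [Ch] constructed an injective $\Delta_e$ on every self-injective algebra. Fang and Koenig [FK] constructed a comultiplication on gendo-symmetric algebras and read dominant dimension off its bar cocomplex. The QF-3 algebras are those that are torsionless as bimodules; see [Ma].

Ocal's recent preprint [Oc] relates non-counital Frobenius structures to QF-3 algebras. I have not been able to consult its text. I therefore claim no novelty for Lemma 3.1(3) and Proposition 3.3, which concern only comultiplications over a field.

### New results

Call a solution $R\in E\otimes E$:

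- *right nondegenerate* if $Rx=0$ implies $x=0$ for $x\in E$;
- *left nondegenerate* if $xR=0$ implies $x=0$ for $x\in E$;
- *nondegenerate* if it is both;
- *unital* if $R^1uR^2=1$ for some $u\in E$;
- *full* if $1\in L(R)\mathcal A(R)$.

These differ from the set-theoretic notions of nondegeneracy in [ACM]. For solutions on a module, each of (F) and (S) implies both nondegeneracy and fullness (Remark 4.1).

The *dominant dimension* of a module over a finite-dimensional algebra is the number of initial projective terms in its minimal injective resolution. The algebra $A$ is *QF-3* if $\operatorname{domdim}A\ge1$. Over a ring, a finite projective algebra $A$ is *quasi-Frobenius* if ${}_AA$ is a direct summand of some $(A^*)^n$. Over a field this means self-injective.

**Theorem A.** *Let $A$ be a finite projective algebra over any commutative ring $k$.*

1. *For every Casimir element $e$ of $A$, inside $\operatorname{End}_k(A)$ we have*
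$$\mathcal A(e_A)=A\oplus\operatorname{Hom}_k\bigl(A/(k1+L(e)A),\ \ker\Delta_e\bigr).$$

2. *The following are equivalent:*
   - *(a) $A\cong\mathcal A(R)$ for a left or right nondegenerate solution on some $M$;*
   - *(b) $A\cong\mathcal A(R)$ for a right nondegenerate solution on $A$;*
   - *(c) $\Delta_e$ is injective for some Casimir element $e$.*

   *If $k$ is Noetherian, they are also equivalent to:*
   - *(d) $A\otimes\kappa(\mathfrak p)$ is QF-3 for every associated prime $\mathfrak p$ of $k$, where $\kappa(\mathfrak p)$ is the residue field.*

3. *$A$ is quasi-Frobenius if and only if $M_n(A)\cong\mathcal A(R)$ for some $n\ge 1$ and some full solution $R$. For semilocal $k$ one can take $n=1$. Moreover, for a full solution in an arbitrary algebra $E$, the algebra $\mathcal A(R)$ is automatically finite projective.*

For example, (2) applies to every $\mathbb Z$-order in a semisimple $\mathbb Q$-algebra.

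In the remaining theorems $k$ is a field, and all algebras and modules are finite-dimensional. A solution $R$ is then a Casimir element of $A=\mathcal A(R)$. Its *depth* is the first degree in which the complex
$$C^i=A^{\otimes(i+1)}\quad(i\ge0),\qquad d^i=\sum_{j=0}^i(-1)^j\,1^{\otimes j}\otimes\Delta_R\otimes1^{\otimes(i-j)}\tag{1.1}$$
has nonzero cohomology, or $\infty$ if there is none.

**Theorem B.** *In each row, the algebras isomorphic to $\mathcal A(R)$ for a solution $R$ on some $M$ with the stated property are exactly those listed.*

| Property of $R$ | Algebras |
|---|---|
| left or right nondegenerate | QF-3 |
| nondegenerate | dominant dimension $\ge2$ |
| unital | dominant dimension $\ge2$ |
| depth $\ge n$, where $1\le n\le\infty$ | dominant dimension $\ge n$ |
| full | self-injective |

The next theorem describes the solutions themselves. Write $\operatorname{Bic}(M)$ for the commutant of $\operatorname{End}_A(M)$ in $\operatorname{End}_k(M)$.

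**Theorem C.** *Consider triples $(A,e,M)$ with $e$ a Casimir element of $A$, $\Delta_e$ injective, and $M$ a faithful $A$-module. The assignments*
$$(M,R)\mapsto(\mathcal A(R),R,M),\qquad (A,e,M)\mapsto(M,e_M)$$
*give inverse bijections on isomorphism classes between:*

1. *right nondegenerate solutions, and triples for which $A=\operatorname{Bic}(M)$ and the injective hull of $M$ is projective;*
2. *nondegenerate solutions, and triples for which $\operatorname{domdim}A\ge2$ and $M$ is the image of a map between projective-injective modules;*
3. *unital solutions, and triples for which $\operatorname{domdim}A\ge2$ and $M$ is projective-injective.*

Finally we drop all conditions on $R$. If $e$ is a Casimir element of $S$ and $p\in S$ is idempotent, then $pe^1p\otimes pe^2p$ is a Casimir element of $pSp$. For an $S$-module $N$ it gives a solution on $pN$, which we call a *corner* of $e_N$.

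**Theorem D.**

1. *Every solution $R$ on $M$ is a corner of a unital solution $e_N$, where $e$ is a Casimir element of an algebra $S$ with $\operatorname{domdim}S\ge2$ and $N$ is a faithful projective-injective $S$-module. One can arrange that $\mathcal A(R)=pSp$.*
2. *If $k^\times$ has an element of infinite order, there is a solution on $k^6$ that is not a corner of $e_N$ for any self-injective $S$, any Casimir element $e$ of $S$, and any $N$.*
3. *Every symmetric solution ($R^1\otimes R^2=R^2\otimes R^1$) on $M$ equals $c_M$, where $c$ is the dual-basis tensor of a symmetric Frobenius algebra acting on $M$.*
4. *For every solution $R$ on $M$, at most one block of $\mathcal A(R)$ is not QF-3. Hence $A\times A$ is of the form $\mathcal A(R)$ if and only if $A$ is QF-3.*

By (4), the QF-3 algebras form the largest class closed under finite products whose members are all of the form $\mathcal A(R)$, with $R$ a solution on a module. The exceptional block in (4) does occur (Example 5.1). I do not give an intrinsic characterization of such blocks.

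## 2. Preliminaries

Write $r$ for a second copy of $R$. Equation (FS) reads
$$R^1\otimes R^2r^1\otimes r^2=R^1\otimes r^1\otimes r^2R^2=r^1R^1\otimes R^2\otimes r^2.\tag{2.1}$$
Put $D(a)=aR-Ra$. Then (2.1) says $(1\otimes D)R=0=(D\otimes1)R$. In particular, Casimir elements and their homomorphic images are solutions.

For any solution, it follows that $L(R)$ and $L'(R)=\{\psi(R^1)R^2:\psi\in E^*\}$ lie in $\mathcal A(R)$. Also $L(R)$ is a left ideal of $\mathcal A(R)$, since $aR^1\psi(R^2)=R^1\psi(R^2a)$.

For a finite projective algebra $A$, give $A^*$ the bimodule structure $(a\xi b)(x)=\xi(bxa)$. The formula
$$\phi_e(\xi)=e^1\xi(e^2)$$
identifies Casimir elements with left $A$-linear maps $A^*\to A$. The image of $\phi_e$ is $L(e)$, and $\ker\Delta_e=\{a:aL(e)=0\}$.

**Lemma 2.1.** *Let $R$ be a solution in $E$. If $E$ and $A=\mathcal A(R)$ are both flat over $k$, then $R$ is a Casimir element of $A$.*

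*Proof.* We follow [CIM, Theorem 4.1], using flatness of $A$ as well. Since $E$ is flat and $(D\otimes1)R=0$, we have $R\in A\otimes E$. The map $A\otimes E\otimes E\to E^{\otimes3}$ is injective, so $(1\otimes D)R$ vanishes in $A\otimes E\otimes E$. Since $A$ is flat, $R\in A\otimes A$. Finally, $A\otimes A\to E\otimes E$ is injective, so $aR=Ra$ holds in $A\otimes A$. ∎

Section 6 shows that flatness of $E$ alone is not enough.

For $E=\operatorname{End}_k(M)$ with $M$ finite projective, put
$$\Phi(x)=R^1xR^2,\qquad T=\Phi(E).$$
The next lemma translates (FS) into the identity for averaging operators. Goncharov and Kolesnikov [GK] use such a translation for double algebras.

**Lemma 2.2.** *The map $R\mapsto\Phi$ is a bijection $E\otimes E\to\operatorname{End}_k(E)$, and the following hold.*

1. *$R$ is a solution if and only if $\Phi(x)\Phi(y)=\Phi(x\Phi(y))=\Phi(\Phi(x)y)$ for all $x,y$.*
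2. *$\mathcal A(R)$ is the commutant of $T$. Also $Rx=0\iff Tx=0$, and $xR=0\iff xT=0$.*
3. *If $B\subseteq E$ is a subalgebra, any surjective $B$-bimodule map $\Phi:E\to B$ gives a unital solution with $\mathcal A(R)=\operatorname{End}_B(M)$.*
4. *If $R=e_M$ for a Casimir element $e$ of $A$, then $T$ is an ideal of $\operatorname{End}_A(M)$. If moreover $R$ is left or right nondegenerate, then $\mathcal A(R)=\operatorname{Bic}(M)$.*

*Proof.* Under $E=M\otimes M^*$, the map $R\mapsto\Phi$ is a permutation of tensor factors. So is the map $E^{\otimes3}\to\operatorname{Hom}_k(E\otimes E,E)$ sending $a\otimes b\otimes c$ to $x\otimes y\mapsto axbyc$. Both are therefore bijective. The second sends the three terms of (2.1) to the three terms in (1).

The tensor $aRb$ corresponds to $x\mapsto a\Phi(x)b$, which gives (2). Part (3) follows from (1) and (2).

In (4), the Casimir property gives $T\subseteq\operatorname{End}_A(M)$, so $\operatorname{Bic}(M)\subseteq\mathcal A(R)$. For $h\in\operatorname{End}_A(M)$ we have $h\Phi(x)=\Phi(hx)$ and $\Phi(x)h=\Phi(xh)$, so $T$ is an ideal. Let $f\in\mathcal A(R)$ and $t\in T$. Since $f$ commutes with $t$, $th$ and $ht$,
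$$t(hf-fh)=0=(hf-fh)t.$$
Either nondegeneracy condition now gives $hf=fh$. ∎

## 3. Nondegenerate solutions over a field

In this section $k$ is a field, and $I(X)$ is the injective hull of $X$. If $A$ is QF-3, let $P$ be the direct sum of one copy of each indecomposable projective-injective module. It is faithful, and it is a direct summand of both $A$ and $A^*$.

For a Casimir element $e$ and an $A$-module $X$, define
$$\delta_X:X\to A\otimes X,\qquad x\mapsto e^1\otimes e^2x.$$
Here $A$ acts on the first factor of $A\otimes X$. The map is $A$-linear and natural in $X$, and $\delta_A=\Delta_e$. It factors through an injective module:
$$X\longrightarrow\operatorname{Hom}_k(A,X)\longrightarrow A\otimes X,\qquad x\mapsto(a\mapsto ax),\quad \gamma\mapsto e^1\otimes\gamma(e^2).\tag{3.1}$$

**Lemma 3.1.**

1. *If $\delta_X$ is injective, then $I(X)$ is projective. The converse holds if $\Delta_e$ is injective.*
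2. *If $e_X$ is unital, then $X$ is projective-injective. The converse holds if $\Delta_e$ is injective.*
3. *$A$ is QF-3 if and only if some $\Delta_e$ is injective. In that case $e$ can be chosen with $L(e)=Af\cong P$ for an idempotent $f$.*
4. *Suppose $\Delta_e$ is injective and $X$ is faithful. Then $e_X$ is right nondegenerate if and only if $I(X)$ is projective. It is left nondegenerate if and only if the projective cover of $X$ is injective.*

*Proof.* (1) Extend the first map of (3.1) to $I(X)$. The resulting map $I(X)\to A\otimes X$ is injective on the essential submodule $X$, hence injective. So $I(X)$ is a summand of a free module. Conversely, if $\Delta_e$ is injective, naturality shows that $\delta_X$ is injective for every submodule $X$ of a free module.

(2) The $A$-linear maps $A\otimes X\to X$ are the maps $a\otimes x\mapsto a\,u(x)$ with $u\in\operatorname{End}_k(X)$. Thus $e_X$ is unital exactly when $\delta_X$ is a split monomorphism. In that case (3.1) makes $X$ a summand of an injective module and of a free module. Conversely, if $\Delta_e$ is injective and $X$ is projective-injective, then $\delta_X$ is injective by (1), and it splits.

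(3) If $\Delta_e$ is injective, apply (1) to $X=A$. If $A$ is QF-3, let $\phi_e$ be a split surjection $A^*\to P$ followed by a split injection $P\to A$. Its image is faithful, so $\Delta_e$ is injective.

(4) Since $X$ is faithful, $e_Xu=0$ holds exactly when $u(X)\subseteq\ker\delta_X$. The first claim follows from (1). For the second, apply the first to $A^{\rm op}$, the Casimir element $e^2\otimes e^1$, and the module $X^*$. ∎

The next lemma is the classical Morita–Tachikawa double centralizer criterion [Ta], combined with a standard comparison of bicommutants [AF, §14].

**Lemma 3.2.** *Let $A$ be QF-3. Let $M$ be a faithful module that is the image of a map between projective-injective modules. Then $A=\operatorname{Bic}(M)$ if and only if $\operatorname{domdim}A\ge2$.*

*Proof.* An element $f\in\operatorname{Bic}(X)$ acts diagonally on the powers of $X$ and commutes with all $A$-linear maps between them.

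Suppose $Y$ is the image of a map $X^a\to X^b$, and $X$ embeds in $Y^c$. Then $f$ preserves $Y$. For $h\in\operatorname{End}_A(Y)$, it commutes with the composite $X^a\to Y\xrightarrow{h}Y\to X^b$, so $f|_Y\in\operatorname{Bic}(Y)$. It also commutes with $X\hookrightarrow Y^c\subseteq X^{bc}$, so $f|_Y=0$ forces $f=0$. Hence $\dim\operatorname{Bic}(X)\le\dim\operatorname{Bic}(Y)$.

Since $M$ is faithful, $P$ embeds in a power of $M$, and the embedding splits. So the preceding paragraph applies to both $(X,Y)=(P,M)$ and $(X,Y)=(M,P)$. We may therefore assume $M=P$.

Let $h_1,\dots,h_m$ be a basis of $\operatorname{End}_A(P)$. Then $\operatorname{Bic}(P)$ is the kernel of the left $A$-linear map
$$\operatorname{End}_k(P)\to\operatorname{End}_k(P)^m,\qquad f\mapsto(fh_i-h_if)_i.$$
Both modules are powers of $P$. So $A=\operatorname{Bic}(P)$ implies $\operatorname{domdim}A\ge2$.

Conversely, let $0\to A\to P^a\to P^b$ be exact and let $f\in\operatorname{Bic}(P)$. Then $f$ preserves $A\subseteq P^a$; put $z=f(1)\in A$. For $v\in P$, the map $A\to P$ with $1\mapsto v$ extends to some $h:P^a\to P$. Thus $f(v)=fh(1)=hf(1)=zv$. ∎

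**Proof of Theorem C.** Let $R$ be a left or right nondegenerate solution on $M$, and put $A=\mathcal A(R)$. By Lemma 2.1, $R$ is a Casimir element of $A$. Nondegeneracy makes $\Delta_R$ injective, and Lemma 2.2(4) gives $A=\operatorname{Bic}(M)$.

Conversely, let $(A,e,M)$ be a triple with $e_M$ left or right nondegenerate and $A=\operatorname{Bic}(M)$. The same lemma gives $\mathcal A(e_M)=A$. So the two assignments are mutually inverse on these objects.

Unital solutions are nondegenerate, since $1\in T$. Parts (2) and (4) of Lemma 3.1 translate the three properties of $e_M$ into the stated properties of $M$. In cases (2) and (3), Lemma 3.2 replaces the condition $A=\operatorname{Bic}(M)$ by $\operatorname{domdim}A\ge2$. ∎

The idea of the next proposition comes from [FK].

**Proposition 3.3.** *If $\Delta_e$ is injective, the first nonzero cohomology of the complex (1.1) built from $\Delta_e$ is in degree $\operatorname{domdim}A$.*

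*Proof.* For a module $X$, put $C^i(X)=A^{\otimes i}\otimes X$ and $d^i=\sum_{j=0}^i(-1)^j\partial_j$. For $j<i$, the map $\partial_j$ applies $\Delta_e$ to the $(j+1)$-st factor, and $\partial_i$ applies $\delta_X$ to the last factor. Naturality of $\delta$ gives $(\Delta_e\otimes1)\delta_X=(1\otimes\delta_X)\delta_X$, so this is a complex. It is an exact functor of $X$, and $C(A)$ is (1.1).

Suppose $X$ is projective-injective. Choose an $A$-linear retraction $s$ of $\delta_X$, and put $s^i=1^{\otimes i}\otimes s$. Then $s^i\partial_i=1$, and $s^i\partial_j=\partial_js^{i-1}$ for $j<i$. For $j=i-1$, the latter identity is naturality of $\delta$ applied to $s$. Hence
$$s^id^i=d^{i-1}s^{i-1}+(-1)^i,$$
with the first term on the right absent for $i=0$. So $C(X)$ is acyclic.

For any $X$, Lemma 3.1(1) says that $H^0C(X)=0$ exactly when $I(X)$ is projective. In that case the long exact sequence gives $H^{i+1}C(X)\cong H^iC(I(X)/X)$. By induction on $n$, we have $H^iC(X)=0$ for all $i<n$ if and only if $\operatorname{domdim}X\ge n$. ∎

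**Proof of Theorem B.** If $R$ is left or right nondegenerate, then $\Delta_R$ is injective, so $\mathcal A(R)$ is QF-3. Conversely, let $A$ be QF-3 and choose $e$ by Lemma 3.1(3). Theorem C(1) with $M=A$ shows that $e_A$ is right nondegenerate and $\mathcal A(e_A)=A$. This proves the first row.

The next two rows follow from Theorem C(2) and (3), taking $M=P$ for existence.

Depth at least one means that $\Delta_R$ is injective. So the fourth row follows from Proposition 3.3, using $e_A$ for existence. The last row is the field case of Theorem A(3), proved below. ∎

## 4. Proof of Theorem A

### Part (1)

Identify $A$ with its left multiplication operators. Then $A\subseteq\mathcal A(e_A)$ and $\operatorname{End}_k(A)=A\oplus\{f:f(1)=0\}$. Suppose $f(1)=0$. The condition $f\in\mathcal A(e_A)$ reads
$$f(e^1x)\otimes e^2y=e^1x\otimes e^2f(y)\qquad(x,y\in A).$$
Taking $y=1$ gives $f(e^1x)\otimes e^2=0$ for all $x$. The left side then vanishes for all $y$, and taking $x=1$ gives $\Delta_e(f(y))=0$.

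Conversely, these two conditions make both sides vanish. Since $A$ is finite projective, the first condition is equivalent to $f(L(e)A)=0$. This proves the formula.

### Part (2)

The implication (b)⇒(a) is trivial, and (a)⇒(c) follows from Lemma 2.1.

Assume (c). By (1), $\mathcal A(e_A)=A$. If $e_Af=0$, evaluation at $1\otimes y$ gives $\Delta_e(f(y))=0$, so $f=0$. This proves (b).

Now let $k$ be Noetherian.

*(c)⇒(d).* Localize at an associated prime, so that $k$ is local with residue field $\kappa$ and nonzero socle. The socle of a finite free module $F$ is $(F\otimes\kappa)\otimes_\kappa\operatorname{soc}k$. Restricting $\Delta_e$ to socles therefore shows that $\Delta_e\otimes\kappa$ is injective. Apply Lemma 3.1(3).

*(d)⇒(c).* The module $\operatorname{Cas}(A)$ of Casimir elements is the kernel of a map $A\otimes A\to\operatorname{Hom}_k(A,A\otimes A)$ between finite projective modules. So it commutes with flat base change.

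Fix an associated prime $\mathfrak p$. Let $\hat k$ be the completion of $k_{\mathfrak p}$, and put $\hat A=A\otimes\hat k$ and $\bar A=A\otimes\kappa(\mathfrak p)$. By Lemma 3.1(3), there is a Casimir element $\bar e\in\bar A\bar f\otimes\bar A$ with $\Delta_{\bar e}$ injective and $\bar A\bar f$ projective-injective. We first lift $\bar e$.

Lift $\bar f$ to an idempotent $f\in\hat A$, and put $U=\hat Af$. Its $\hat k$-dual $U^*$ is a right $\hat A$-module whose reduction $(\bar A\bar f)^*$ is projective. Lift that reduction to a finitely generated projective right module $U'$. There is a map $U'\to U^*$ that is an isomorphism modulo the maximal ideal of $\hat k$. Both modules are $\hat k$-free, so the map is an isomorphism. Thus $U^*$ is projective.

The elements $z\in U\otimes\hat A$ satisfying $az=za$ for all $a$ correspond to the right $\hat A$-linear maps $U^*\to\hat A$, via $\xi\mapsto\xi(z^1)z^2$. By projectivity of $U^*$, the element $\bar e$ lifts to $\operatorname{Cas}(\hat A)=\operatorname{Cas}(A)\otimes\hat k$. Hence $\bar e$ lies in the image of $\operatorname{Cas}(A)\otimes\kappa(\mathfrak p)$.

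The total ring of fractions $k'$ of $k$ is semilocal, and its maximal ideals come from associated primes of $k$. By the Chinese remainder theorem, there is $e'\in\operatorname{Cas}(A)\otimes k'$ such that $\Delta_{e'}$ is injective modulo every maximal ideal of $k'$. A map of finite projective modules with this property is locally split, hence injective. Multiplying $e'$ by a non-zero-divisor gives $e\in\operatorname{Cas}(A)$. Since $A\subseteq A\otimes k'$, the map $\Delta_e$ is injective.

### Part (3)

Let $R$ be a full solution in an arbitrary algebra $E$, and put $B=\mathcal A(R)$. Write $1=\sum_{j=1}^m R^1\psi_j(R^2)b_j$ with $\psi_j\in E^*$ and $b_j\in B$. Define
$$\pi(x)=\sum_jR^1\psi_j(R^2x)\,b_j\qquad(x\in E).$$
Then $\pi(E)\subseteq L(R)B\subseteq B$, and $\pi(b)=b$ for $b\in B$. Applying $\pi$ to its own defining formula gives
$$\pi(x)=\sum_iu_i\,\xi_i(x)$$
for finitely many $u_i\in B$ and $\xi_i\in E^*$. So $B$ is a finite projective direct summand of $E$, and $B\otimes B$ embeds in $E\otimes E$.

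By (2.1),
$$(\pi\otimes1)R=\sum_jR^1\psi_j(R^2r^1)b_j\otimes r^2=\sum_jr^1R^1\psi_j(R^2)b_j\otimes r^2=R.$$
Thus $R=\sum_iu_i\otimes\xi_i(R^1)R^2$. This lies in $B\otimes B$, because $L'(R)\subseteq B$. So $R$ is a Casimir element of $B$.

The left $B$-linear map $(B^*)^m\to B$, $(\eta_j)\mapsto\sum_j\phi_R(\eta_j)b_j$, has $1$ in its image. It is therefore a split surjection, and $B$ is quasi-Frobenius. If $B\cong M_n(A)$, restriction to the diagonal copy of $A$ shows that $A$ is quasi-Frobenius.

For the converse, note that a Casimir element $e$ of a finite projective algebra $B$ with $L(e)B=B$ gives $\mathcal A(e_B)=B$, by (1). The solution $e_B$ is full, because functionals on $B$ extend to $\operatorname{End}_k(B)$. It remains to find such elements.

Let $A$ be quasi-Frobenius. A surjection $(A^*)^n\to A$ gives Casimir elements $e_1,\dots,e_n$ with $\sum_jL(e_j)=A$. With matrix units $E_{ij}$, put
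$$e=\sum_{i,j}e_j^1E_{ij}\otimes e_j^2E_{ji}.$$
Both $(aE_{st})e$ and $e(aE_{st})$ equal $\sum_jae_j^1E_{sj}\otimes e_j^2E_{jt}$, so $e$ is a Casimir element of $M_n(A)$. Since $L(e)$ contains every $L(e_j)E_{ij}$, we have $L(e)M_n(A)=M_n(A)$.

If $k$ is a field, the element $e$ of Lemma 3.1(3) already satisfies $L(e)A=AfA=A$, because $P$ is then a generator.

If $k$ is semilocal with radical $J$, all fibres of $A$ are self-injective, so such an element exists for $A/JA$. Dualizing the definition of quasi-Frobenius shows that $A^*$ is a projective right module. Casimir elements correspond to right $A$-linear maps $A^*\to A$, so the element lifts to a Casimir element $e$ of $A$. Nakayama's lemma gives $L(e)A=A$. ∎

**Remark 4.1.** The theorem of [CIM] is a special case. If $e$ is a Frobenius or separability element, then $\Delta_e$ has a left inverse, so $\mathcal A(e_A)=A$ by (1). The converse follows from Lemma 2.1.

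Both (F) and (S) clearly imply nondegeneracy, and (F) gives $1\in L(R)$, hence fullness. A solution on $M$ satisfying (S) is also full, as follows.

Put $\mathfrak a=L(R)\mathcal A(R)$, an ideal of $\mathcal A(R)$, and let $\mathfrak m$ be a maximal ideal of $k$. Over $k/\mathfrak m$ we have $\bar R\in L(\bar R)\otimes L'(\bar R)$. These two spaces are the images of $L(R)$ and $L'(R)$. So (S) gives $x\in\mathfrak a$ with $y=1-x\in\mathfrak mE$. By the determinant trick, $y^t+c_1y^{t-1}+\dots+c_t=0$ with all $c_i\in\mathfrak m$. Hence $1+\sum c_i\in\mathfrak a$. Thus $\{c\in k:c1\in\mathfrak a\}$ lies in no maximal ideal, and $1\in\mathfrak a$.

## 5. Arbitrary solutions: proof of Theorem D

### Part (1)

By Lemma 2.2(1), $B=k1+T$ is a subalgebra of $\operatorname{End}_k(M)$, and $\Phi:\operatorname{End}_k(M)\to B$ is a $B$-bimodule map. Consider the faithful $B$-module
$$N=M\oplus B\oplus B^*.$$
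The $B$-bimodule $\operatorname{End}_k(N)$ is the direct sum of nine matrix blocks. Two of them are $\operatorname{End}_k(M)$ and $\operatorname{Hom}_k(B^*,B)\cong B\otimes B$, where the latter has the outer bimodule structure.

Define $\Psi:\operatorname{End}_k(N)\to B$ to be $\Phi$ on the first of these blocks, multiplication on the second, and zero on the others. This is a surjective bimodule map. By Lemma 2.2(3), it defines a unital solution $e$ on $N$ with
$$S:=\mathcal A(e)=\operatorname{End}_B(N).$$
By Theorem C, $e$ is a Casimir element of $S$, the module $N$ is faithful and projective-injective, and $\operatorname{domdim}S\ge2$.

Let $p\in S$ be the projection onto $M$. For $x=pxp\in\operatorname{End}_k(M)$,
$$(pe^1p)\,x\,(pe^2p)=p\Psi(x)p=\Phi(x).$$
So the corner is $R$. Finally, $pSp=\operatorname{End}_B(M)=\mathcal A(R)$.

### Part (2)

The obstruction will be a module with infinite orbit under a Nakayama automorphism. Let $q\in k^\times$ have infinite order, and put
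$$\Lambda=k\langle x,y\rangle/(x^2,\ y^2,\ yx-qxy).$$
This is a local Frobenius algebra of dimension $4$, with Nakayama automorphism $\sigma(x)=q^{-1}x$, $\sigma(y)=qy$.

For $c\in k^\times$, let $X_c$ be the module $k^2$ on which $x$ acts by a nonzero nilpotent matrix and $y$ acts as $cx$. These modules are indecomposable and pairwise non-isomorphic. Twisting $X_c$ by $\sigma$ gives $X_{q^2c}$, so the orbit of $X_1$ is infinite.

Put $M=\Lambda\oplus X_1$, of dimension $6$. The $\Lambda$-bimodule $\operatorname{End}_k(M)$ has the summand $\Lambda\otimes\Lambda^*\cong\Lambda\otimes\Lambda$, so it maps onto $\Lambda$. Lemma 2.2(3) gives a solution $R$ on $M$ with $T=\Lambda$. Choose $u$ with $R^1uR^2=1$.

Suppose $R$ is a corner of $e_N$, where $S$ is self-injective and $M=pN$. Put $C=pSp$. By Lemma 2.2(4), $T$ is an ideal of $\operatorname{End}_C(M)$. It contains $1$, so $\operatorname{End}_C(M)=\Lambda$.

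Thus $M$ is an indecomposable $C$-module, and it is projective by Lemma 3.1(2). Choose an isomorphism $\iota:M\to Cg$ with $g\in C$ a primitive idempotent, and put $U=Sg$. Then $pU=Cg$, and restriction identifies $\operatorname{End}_S(U)$ with $\Lambda$.

*Step 1: $U\cong(gS)^*$.* Define
$$\theta:\operatorname{Hom}_k(pS,M)\to U,\qquad\theta(\gamma)=e^1\,\iota\bigl(u\gamma(pe^2)\bigr).$$
This map is $S$-linear because $e$ is a Casimir element. For $m\in M$, let $\gamma_m(z)=(zp)m$. Then
$$p\,\theta(\gamma_m)=\iota(R^1uR^2m)=\iota(m).$$
So the image of $\theta$ contains $g$, and $\theta$ is surjective. Hence the indecomposable projective module $U$ is a summand of a power of $(pS)^*$. It follows that $U\cong(hS)^*$ for a primitive idempotent $h\in C$, and $M\cong(hC)^*$.

Both $gM$ and $hM$ now have dimension $\dim\operatorname{End}_C(M)=4$. If $Cg\not\cong Ch$, then $Cg\oplus Ch$ is a summand of $C$, which forces $\dim M\ge8$. So $Cg\cong Ch$. The idempotents $g$ and $h$ are therefore equivalent, and $U\cong(gS)^*$.

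*Step 2: the orbit of $X_1$ is finite.* Since $S$ is self-injective, the Nakayama functor $\nu=\operatorname{Hom}_S(-,S)^*$ is an autoequivalence of the category of projective $S$-modules. By Step 1, $\nu U\cong U$. Fixing such an isomorphism, we obtain from $\nu$ an automorphism $\tau$ of $\Lambda=\operatorname{End}_S(U)$.

The natural isomorphism $\operatorname{Hom}_S(U,U)^*\cong\operatorname{Hom}_S(U,\nu U)$ identifies the bimodule $\Lambda^*$ with $\Lambda$ twisted on one side by $\tau$. So $\tau=\sigma^{\pm1}$ up to an inner automorphism.

For projective $Y$, the functor $\nu$ identifies the $\Lambda$-module $\operatorname{Hom}_S(Y,U)$ with the $\tau$-twist of $\operatorname{Hom}_S(\nu Y,U)$. As $Y$ varies, the indecomposable summands of these modules form a finite set of isomorphism classes. This set is therefore stable under twisting by $\sigma$. It contains $X_1$, because $\operatorname{Hom}_S(Sp,U)=pU\cong M$. This contradicts the fact that the orbit of $X_1$ is infinite.

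### Part (3)

We use a variant of the familiar double $A\oplus A^*$; compare [Bai]. Put $A=\mathcal A(R)$ and $\phi=\phi_R$. Flipping the identity $bR=Rb$ and using symmetry gives $R^1\otimes bR^2=R^1b\otimes R^2$. Hence $\phi:A^*\to A$ is a bimodule map. It follows that the matrices
$$[a,\xi]=\begin{pmatrix}a+\phi(\xi)&\xi\\0&a\end{pmatrix}$$
form a subalgebra $S$ of $\begin{pmatrix}A&A^*\\0&A\end{pmatrix}$. The map $\pi[a,\xi]=a+\phi(\xi)$ is an algebra map $S\to A$.

Define $\varepsilon[a,\xi]=\xi(1)$. Then
$$\varepsilon([a,\xi][b,\eta])=\eta(a)+\xi(b)+\eta(R^1)\xi(R^2).$$
This form is symmetric and nondegenerate, so $S$ is a symmetric Frobenius algebra.

Let $c=\sum s_i\otimes t_i$, where $(s_i)$ and $(t_i)$ are bases with $\varepsilon(t_is_j)=\delta_{ij}$. Since $\varepsilon(t[0,\eta])=\eta(\pi t)$ for all $t\in S$, we have $[0,\eta]=\sum s_i\,\eta(\pi t_i)$. Applying $\pi$ gives $\phi(\eta)=\sum\pi(s_i)\eta(\pi t_i)$ for all $\eta$. Thus $(\pi\otimes\pi)c=R$. Letting $S$ act on $M$ through $\pi$ gives $R=c_M$.

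### Part (4)

Put $A=\mathcal A(R)$ and $E=\operatorname{End}_k(M)$. By Lemma 2.2(2),
$$\ker\Delta_R=\{x\in E:xT=0=Tx\}.$$
Hence $xEy\subseteq A$ for all $x,y\in\ker\Delta_R$.

Suppose $c\ne c'$ are block idempotents and neither $cA$ nor $c'A$ is QF-3. The map $\Delta_R$ restricts to a bimodule map $cA\to cA\otimes cA$, and likewise for $c'$. By Lemma 3.1(3), there are nonzero elements $x\in cA$ and $y\in c'A$ of $\ker\Delta_R$. Then
$$xEy\subseteq cAc'=0,$$
which is impossible in a matrix algebra.

If $A$ is not QF-3, then $A\times A$ has at least two blocks that are not QF-3. If $A$ is QF-3, so is $A\times A$, and Theorem B applies. This gives the last assertion. ∎

**Example 5.1.** Over a field, Theorem A(1) shows that $\mathcal A(e_A)=A$ if and only if $\Delta_e$ is injective or $A=k1+L(e)A$. Let $A=k\oplus W$ with $W^2=0$ and $\dim W\ge2$, and let $e=\sum w_i\otimes w_i$ for a basis $(w_i)$ of $W$. The second condition holds. But $A$ is local and not self-injective, so it is not QF-3.

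## 6. Flatness of the ambient algebra is not enough

Theorem 4.1 of the arXiv version of [CIM] asserts that, for any flat algebra $E$, a solution satisfying (S) has separable $\mathcal A(R)$. This fails in that generality. The main theorem of [CIM] is unaffected, by Lemma 2.1.

Take
$$k=\mathbb Q[x_1^2,x_1x_2,x_2^2],\qquad E=\mathbb Q[x_1,x_2,u_1,u_2]/(x_1u_1+x_2u_2-1).$$
The ring $E[x_1^{-1}]=\mathbb Q[x_1^{\pm1},x_2,u_2]$ is free over $k[x_1^{-2}]$, and similarly for $x_2$. Since $x_1$ and $x_2$ generate the unit ideal of $E$, the algebra $E$ is flat over $k$.

In $E\otimes_kE$, the element $x_i\otimes x_j=\sum_lu_l\otimes x_lx_ix_j$ is symmetric in $i$ and $j$. Put $s=\sum x_i\otimes u_i$. Then
$$s^2=1,\qquad s(1\otimes x_j)=x_j\otimes1,\qquad s^{12}s^{23}=s^{13}.$$
For $R=(1+s)/2$, all three products in (FS) equal $(1+s^{12}+s^{13}+s^{23})/4$. Moreover, $R$ satisfies (S), and $x_1,x_2\in\mathcal A(R)$.

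Let $\theta:E\to E[t]$ fix the $x_i$ and send $u_1\mapsto u_1+tx_2$, $u_2\mapsto u_2-tx_1$. The map $a\otimes b\mapsto a\theta(b)$ sends $R$ to $1$. So every $a\in\mathcal A(R)$ satisfies $\theta(a)=a$. Inverting $x_1$ and $x_2$ in turn gives
$$a\in\mathbb Q[x_1^{\pm1},x_2]\cap\mathbb Q[x_1,x_2^{\pm1}].$$
Thus $\mathcal A(R)=\mathbb Q[x_1,x_2]$. Its fibre over the origin of $\operatorname{Spec}k$ is $\mathbb Q[x_1,x_2]/(x_1,x_2)^2$, so it is not separable over $k$.
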